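\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\R^d}}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathscr U}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\JJ}{\mathscr J}
\newcommand{\Act}{\mathscr A}
\newcommand{\W}{\mathcal W}
\newcommand{\Leb}{\mathscr L^d}
\newcommand{\m}{\mathsf m}
\newcommand{\mass}{\mathfrak m}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\jj}{\boldsymbol j}
\newcommand{\nnu}{\boldsymbol\nu}
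\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\d}{\mathrm d}
\newcommand{\dx}{\,\d x}
\newcommand{\ds}{\,\d s}
\newcommand{\SMC}{SMC(\m,d)}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The sharp McCann condition for nonlinear mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which internal energies are geodesically convex for the transport distance induced by a concave mobility in a bounded convex domain. Carrillo, Lisini, Savar\'e and Slep\v cev gave a sufficient condition, known as the generalized McCann condition. We show that it is not necessary, and we replace it by the solvability of a scalar first order differential inequality. The new condition implies geodesic convexity, the evolution variational inequality, and contraction of the associated nonlinear diffusion. When the mobility and the energy density are smooth inside their interval of definition, it is also necessary for each of these properties, and even for semiconvexity. For the mobility $r^\alpha$, $0<\alpha\le1$, and the pressure $r^\gamma$ in dimension $d\ge2$, the exact range is $\gamma\ge1-\frac\alpha d-\frac{d(1-\alpha)}{2(d-1)}$, in place of $\gamma\ge1-\frac\alpha d$.
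\end{abstract}

\section{Introduction}

\paragraph{Displacement convexity and nonlinear mobilities.}
Let $\Omega\subset\Rd$ be bounded, open and convex, and let $\m:(0,M)\to(0,+\infty)$, $M\in(0,+\infty]$, be a concave \emph{mobility}. Dolbeault, Nazaret and Savar\'e \cite{DNS} (see Lisini and Marigonda \cite{LM} for $M<+\infty$) associated with $\m$ the distance
\begin{equation}\label{eq:W}
\W^2(\rho_0,\rho_1)=\inf\Big\{\int_0^1\!\!\int_\Omega\m(\rho_s)|\vv_s|^2\dx\ds:\ \partial_s\rho_s+\nabla\cdot(\m(\rho_s)\vv_s)=0\Big\},
\end{equation}
where the curves join $\rho_0$ to $\rho_1$ with no flux through $\partial\Omega$. The choice $\m(r)=r$ gives the Wasserstein distance \cite{BB}. For a convex function $U$, the formal gradient flow of the \emph{internal energy} $\UU(\rho)=\int_\Omega U(\rho)\dx$ is the Neumann problem
\begin{equation}\label{eq:PDE}
\partial_t\rho=\Delta P(\rho)\ \text{ in }\Omega,\qquad \partial_{\nn}P(\rho)=0\ \text{ on }\partial\Omega,\qquad\text{where }P'=\m U''.
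\end{equation}
We ask when $\UU$ is convex along the geodesics of $\W$, and when \eqref{eq:PDE} contracts $\W$. In one dimension the convexity of $U$ is enough \cite{CLSS}, so throughout the paper
\[
d\ge2,\qquad\theta:=1-1/d.
\]
For the Wasserstein distance both questions are answered by the condition of McCann \cite{McCann}, $rP'(r)\ge\theta P(r)$ with $P(0)=0$. Its equivalence with contraction was proved by Bolley and Carrillo \cite{BC}.

\paragraph{The generalized McCann condition.}
For a general concave mobility, Carrillo, Lisini, Savar\'e and Slep\v cev \cite[Theorems 4.11 and 4.13]{CLSS} obtained geodesic convexity, and the Evolution Variational Inequality (EVI) for \eqref{eq:PDE}, under the assumption that
\begin{equation}\label{eq:GMC}
0\le\theta H\le\m P'\qquad\text{for a primitive $H$ of }\m'P'.
\end{equation}
Their Eulerian method has since been developed for reaction--diffusion systems by Liero and Mielke \cite{LiM}, and for matrix mobilities on the line by Zinsl and Matthes \cite{ZM}. Linear diffusion with a drift was treated by Lisini, Matthes and Savar\'e \cite{LMS} and, in nonconvex domains, by Murai \cite{Murai}. For the scalar equation \eqref{eq:PDE}, \eqref{eq:GMC} has remained, as far as we know, the best available condition, and no converse has been proved for a nonlinear $\m$.

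\paragraph{The sharp condition.}
We prove that the right assumption is the existence of a locally absolutely continuous function $K$ on $(0,M)$ with
\begin{equation}\label{eq:SMC}
0\le\theta K\le\m P',\qquad
\big(K'-\m'P'\big)^2\le2\,|\m''|\,K\Big(\frac{P'}\theta-\frac K\m\Big).
\end{equation}
Condition \eqref{eq:GMC} is the special case in which the square vanishes. Under \eqref{eq:SMC} we obtain the EVI, contraction and geodesic convexity for every concave $\m$ and every convex $U\in W^{2,1}_{\rm loc}(0,M)$ (Theorems \ref{th:flow} and \ref{th:conv}). Conversely, if $\m,U\in C^\infty(0,M)$, each of the three properties implies \eqref{eq:SMC} (Theorem \ref{th:sharp}). Neither direction restricts the behaviour of $\m$ and $U$ at $0$ and $M$.

For $\m(r)=r^\alpha$, $0<\alpha\le1$, and $P'(r)=r^{\gamma-1}$, condition \eqref{eq:GMC} reads $\gamma\ge1-\alpha/d$. The necessary and sufficient condition turns out to be
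\begin{equation}\label{eq:gamma}
\gamma\ge\gamma_*(\alpha,d):=1-\frac\alpha d-\frac{d\,(1-\alpha)}{2(d-1)},
\end{equation}
which is strictly weaker for every $\alpha<1$. In the plane the threshold drops from $1-\alpha/2$ to $\alpha/2$. The logarithmic entropy is geodesically convex exactly when $\alpha\ge d(d-2)/(d^2-2)$, while \eqref{eq:GMC} requires $\alpha\ge d/(d+1)$.

For the saturating mobility $\m(r)=r(1-r)$ and a bounded $P'$, \eqref{eq:GMC} forces the identity $\int_0^1\m'P'\,\d r=0$. This excludes the logarithmic entropy and the quadratic porous medium equation in every dimension $d\ge2$. We show that both satisfy \eqref{eq:SMC} for $d\le10$.

\paragraph{Ideas of the proofs.}
The formal Hessian of $\UU$ contains a nonnegative term proportional to $|\m''|$, which is discarded in \cite{CLSS}. In \cite{LMS,Murai} this term absorbs drift and boundary contributions. Here it pays for integrating by parts against a free weight $K$ in place of $H$, in the spirit of the systematic integration by parts of J\"ungel and Matthes \cite{JM}. To pass from the Hessian to the EVI and to convexity we follow Otto and Westdickenberg \cite{OW}, Daneri and Savar\'e \cite{DS}, and \cite{CLSS}.

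The converse needs two further arguments. First, no regularity theory for geodesics is available to us, so we compare them with smooth approximate geodesics through an identity of relative entropy type (cf.\ \cite{Daf}). Second, the weight $K$ has to be constructed. We test the Hessian on radial functions, as is done for the linear mobility in \cite{BC}, and we obtain $K$ as the value function of the resulting one-dimensional problem. This step is modelled on the construction of storage functions in control theory \cite{Wil}.

\paragraph{Plan of the paper.}
Section \ref{sec:heur} explains formally where \eqref{eq:SMC} comes from. Section \ref{sec:prel} recalls the facts about $\W$ that we use. Section \ref{sec:main} discusses the diffusion equation and the new condition, and states the main results. The computations for smooth functions are in Section \ref{sec:smooth}, and the proofs are completed in Section \ref{sec:proofs}. We close with some open problems.

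\section{Heuristics}\label{sec:heur}

Only the notation of this section is used in the proofs.

\subsection{Geodesics}
The formal optimality conditions for \eqref{eq:W} are $\vv=\nabla\psi$ and
\begin{equation}\label{eq:geo}
\partial_s\rho+\nabla\cdot(\m(\rho)\nabla\psi)=0,\qquad
\partial_s\psi+\tfrac12\m'(\rho)|\nabla\psi|^2=0,
\end{equation}
see \cite{DNS,CLSS}. In one space variable the characteristic speeds of this system are $\big(\m'\pm\sqrt{\m\m''/2}\big)\psi_x$. They are not real if $\m''<0$ and $\psi_x\ne0$, so one cannot expect to produce geodesics by solving a Cauchy problem with arbitrary smooth data.

\subsection{Internal energy}
Along \eqref{eq:geo} the first derivative of $\UU$ is $-\int P(\rho)\Delta\psi\dx$, and the second is
\begin{equation}\label{eq:Q}
\QQ(\rho,\psi):=\int\Big(P'(\rho)\,\nabla\cdot(\m(\rho)\nabla\psi)\,\Delta\psi-\tfrac12\nabla P(\rho)\cdot\nabla\big(\m'(\rho)|\nabla\psi|^2\big)\Big)\dx.
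\end{equation}
Set
\begin{equation}\label{eq:abc}
a:=\m P',\qquad b:=\m'P',\qquad c:=\tfrac12|\m''|P',\qquad X:=\Delta\psi\,\nabla\psi-D^2\psi\,\nabla\psi.
\end{equation}
Expanding the integrand gives
\begin{equation}\label{eq:Q2}
\QQ(\rho,\psi)=\int\Big(a(\rho)(\Delta\psi)^2+b(\rho)\nabla\rho\cdot X+c(\rho)|\nabla\rho|^2|\nabla\psi|^2\Big)\dx.
\end{equation}
Only the middle term can be negative. Since $\nabla\cdot X=(\Delta\psi)^2-|D^2\psi|^2$, one can integrate all of it by parts, and this leads to \eqref{eq:GMC}. We integrate by parts only a portion $K'(\rho)\nabla\rho\cdot X$ and control the rest by the last term. The worst case in the resulting pointwise estimate occurs when $D^2\psi$ has $d-1$ equal eigenvalues and both $\nabla\rho$ and $\nabla\psi$ point in the remaining eigendirection. Radial functions have exactly this structure, which suggests that the estimate loses nothing.

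\section{Notation and preliminaries}\label{sec:prel}

\subsection{Mobility, energy and action}
All domains are bounded, open and convex. The mobility $\m$ is positive and concave in $(0,M)$, the function $U\in W^{2,1}_{\rm loc}(0,M)$ is convex, and $P$ is a primitive of $\m U''$. At $0$, and at $M$ if it is finite, $\m$ and $U$ are defined by their limits, which for $U$ may be $+\infty$. We only compare measures of equal mass, so we may subtract an affine function from $U$. We thus fix $r_0\in(0,M)$ and assume in the proofs that $U\ge0=U(r_0)$.

Let $\MM(\Omega)$ be the set of finite nonnegative measures on $\overline\Omega$, subject to $\mu\le M\Leb$ if $M<+\infty$. Absolutely continuous measures are identified with their densities, extended by zero, and $\weakto$ denotes weak$^*$ convergence. Given the Lebesgue decomposition $\mu=u\Leb+\mu^\perp$, put
\[
\UU(\mu):=\int_\Omega U(u)\dx+U'(\infty)\mu^\perp(\overline\Omega),\qquad
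\m[\mu]:=\m(u)\Leb|_\Omega+\m'(\infty)\mu^\perp,
\]
where the last terms are absent if $\mu^\perp=0$. The \emph{action} is $\Phi(\mu,\nnu):=\int|\vv|^2\,\d\m[\mu]$ if $\nnu=\vv\,\m[\mu]$, and $+\infty$ if $\nnu$ is not of this form.

\subsection{The modified Wasserstein distance}
We define $\W^2(\mu_0,\mu_1)$ as the infimum of $\int_0^1\Phi(\mu_s,\nnu_s)\ds$ over the weakly$^*$ continuous curves in $\MM(\Omega)$ from $\mu_0$ to $\mu_1$ that solve $\partial_s\mu_s+\nabla\cdot\nnu_s=0$ in $\mathscr D'((0,1)\times\Rd)$. On a time interval of length $T$ the infimum is $\W^2/T$. A \emph{geodesic} is a curve with $\W(\mu_s,\mu_{s'})=|s-s'|\,\W(\mu_0,\mu_1)<+\infty$ for $s,s'\in[0,1]$. We write $\Omega_n\to\Omega$ if $\Omega\subset\Omega_n\subset\Omega+B_{\eta_n}(0)$ with $\eta_n\to0$, and then $\Phi_n,\W_n,\UU_n$ refer to $\Omega_n$.

The next statement collects results of \cite{DNS,LM}, in the form given in \cite[Propositions 3.1, 3.2 and 3.4]{CLSS}. For the semicontinuity of $\UU$ see \cite[Theorem 2.34]{AFP}.

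\begin{proposition}\label{prop:W}\
\begin{enumerate}[\rm(a)]
\item $\W$ is a complete distance with values in $[0,+\infty]$, and convergence in $\W$ implies weak$^*$ convergence. Two measures at finite distance have the same mass, the infimum is attained, and minimizers are geodesics.
\item $\Phi$ is jointly convex. If $k$ is a mollifier and $\Omega+\supp k\subset\Omega_n$, then $\Phi_n(\mu*k,\nnu*k)\le\Phi(\mu,\nnu)$.
\item If $\Omega_n\to\Omega$ and $\mu_n,\sigma_n\in\MM(\Omega_n)$ satisfy $\mu_n\weakto\mu$, $\sigma_n\weakto\sigma$, then
\[
\W(\mu,\sigma)\le\liminf_n\W_n(\mu_n,\sigma_n),\qquad\UU(\mu)\le\liminf_n\UU_n(\mu_n).
\]
\end{enumerate}
\end{proposition}

\subsection{Regular curves}
A \emph{regular curve} in $\Omega$ is a pair $(\rho,\ww)$ of smooth functions on $[0,1]\times\overline\Omega$ such that $0<\rho<M$, $\partial_s\rho+\nabla\cdot\ww=0$, and, near $[0,1]\times\partial\Omega$, $\rho$ is constant and $\ww=0$. Its action is $\Act:=\int_0^1\!\int_\Omega|\ww|^2/\m(\rho)\dx\ds$.

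We use a variant of \cite[Lemma 3.5]{CLSS}. Let $\delta_n:=1/(n+1)$. Choose $\eps_n\downarrow0$ and smooth convex domains with $\Omega+B_{2\eps_n}(0)\subset\Omega_n\subset\Omega+B_{3\eps_n}(0)$, taking $\eps_n$ so small that $U(\delta_nr_0)|\Omega_n\setminus\Omega|\to0$. With a mollifier $k_n$ supported in $B_{\eps_n}(0)$, define for $\mu\in\MM(\Omega)$
\begin{equation}\label{eq:reg}
\mu^n:=(1-\delta_n)\,\mu*k_n+\delta_nr_0\quad\text{in }\Omega_n.
\end{equation}

\begin{lemma}\label{le:reg}
We have $\mu^n\weakto\mu$, with convergence in $L^1(\Rd)$ if $\mu\ll\Leb$, and $\limsup_n\UU_n(\mu^n)\le\UU(\mu)$. If $\W(\sigma,\mu)<+\infty$ and $\eta>0$, there is a regular curve in $\Omega_n$ from $\sigma^n$ to $\mu^n$ with $\Act\le\W^2(\sigma,\mu)+\eta$.
\end{lemma}

\begin{proof}
The convergence is clear. Apply Jensen's inequality to the convex function $r\mapsto U((1-\delta_n)r+\delta_nr_0)-U(\delta_nr_0)$, which vanishes at $0$. Using also $U\ge0=U(r_0)$, we get
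\[
\UU_n(\mu^n)-U(\delta_nr_0)|\Omega_n\setminus\Omega|\le\UU\big((1-\delta_n)\mu+\delta_nr_0\Leb|_\Omega\big)\le\UU(\mu).
\]
Let $(\mu_s,\nnu_s)$ be optimal from $\sigma$ to $\mu$. By Proposition \ref{prop:W}(b), the action of $(\mu_s^n,(1-\delta_n)\nnu_s*k_n)$ is at most $\W^2(\sigma,\mu)$. Extend this curve to $s\in\R$ by its endpoints with zero flux, mollify in $s$ at scale $\tau$, and rescale $[-\tau,1+\tau]$ to $[0,1]$. The result is a regular curve with the same endpoints. By convexity, the action increases at most by the factor $1+2\tau$.
\end{proof}

\section{The sharp condition for convexity and contraction}\label{sec:main}

\subsection{Nonlinear diffusion equations}
We use the following classical facts; see \cite[Chapters 3, 5 and 11]{Vaz}, \cite{LSU} and \cite[Theorem 4.1]{CLSS}.

\begin{theorem}[Weak and classical solutions]\label{th:PDE}
Let $P$ be continuous and nondecreasing, and let $\rho$ be measurable with values in a compact interval $J\subset(0,M)$.
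\begin{enumerate}[\rm(a)]
\item Problem \eqref{eq:PDE} has a unique $J$-valued weak solution $u(t)=S_t\rho$ with initial datum $\rho$ and $\nabla P(u)\in L^2((0,T)\times\Omega)$ for all $T$. It belongs to $C([0,+\infty);L^1(\Omega))$, conserves mass, and satisfies $\iint|\nabla P(u)|^2\le|\Omega|\,|J|\operatorname{osc}_JP$. The maps $S_t$ are contractions in $L^1(\Omega)$.
\item If $P$ and $\rho$ are smooth and $\rho$ is constant near $\partial\Omega$, then $\|S_t\rho-\rho\|_{L^1}\le t\|\Delta P(\rho)\|_{L^1}$.
\item If $\Omega$ and $P|_J$ are smooth, $P'>0$ on $J$, and $\rho_s$ is the density of a regular curve with values in $J$, then $S_t\rho_s(x)$ is smooth in $(s,t,x)\in[0,1]\times[0,+\infty)\times\overline\Omega$.
\end{enumerate}
\end{theorem}

Part (b) is the $L^1$ estimate with a source term, applied to $S_t\rho$ and to the stationary function $\rho$. In (c) the compatibility conditions hold to all orders. By (a), $S$ extends to a continuous semigroup of $L^1$ contractions on all the densities in $\MM(\Omega)$, whose trajectories are the \emph{limit $L^1$-solutions}.

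\begin{lemma}[Stability]\label{le:stab}
Let $\Omega_n\to\Omega$, and let continuous nondecreasing functions $P_n$ converge to $P$ locally uniformly in $(0,M)$. Denote by $S^n$ the corresponding semigroups. If densities $\rho_n\in\MM(\Omega_n)$ converge to $\rho$ in $L^1(\Rd)$, then $S^n_t\rho_n\weakto S_t\rho$ for every $t\ge0$.
\end{lemma}

\begin{proof}
By $L^1$ contraction and truncation we may assume that all the data take values in one compact interval $J\subset(0,M)$. Put $u_n(t)=S_t^n\rho_n$. Then $\nabla P_n(u_n)$ is bounded in $L^2((0,T)\times\Omega_n)$, so $\partial_tu_n$ is bounded in $L^2(0,T;H^{-1}(\Omega))$. Along a subsequence, $u_n\to u$ in $C([0,T];H^{-1}(\Omega))$ and $P_n(u_n)\to p$ weakly in $L^2(0,T;H^1(\Omega))$. Hence $\iint\chi u_nP_n(u_n)\to\iint\chi up$ for $0\le\chi\in C_c^\infty(\Omega)$. Monotonicity gives $\iint\chi(p-P(f))(u-f)\ge0$ for all $f$ with values in a compact subset of $(0,M)$. Choosing $f=u\pm\eta g$ with $g$ bounded and $\eta\downarrow0$, we find $p=P(u)$. In the weak formulation, $\Omega_n\setminus\Omega$ contributes $O(|\Omega_n\setminus\Omega|^{1/2})$. Thus $u$ is the unique weak solution in $\Omega$.
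\end{proof}

\subsection{The sharp McCann condition}

\begin{definition}
We say that $U$, or $P$, satisfies the \emph{sharp McCann condition} $\SMC$ if some $K\in W^{1,1}_{\rm loc}(0,M)$ satisfies \eqref{eq:SMC} almost everywhere. Here $\m''$ is the density of the absolutely continuous part of the second derivative of $\m$.
\end{definition}

\begin{remark}[Elementary properties]\label{rem:elem}\
\begin{enumerate}
\item Condition \eqref{eq:GMC} implies $\SMC$, with $K=H$. The two coincide if $\m$ is affine.
\item At points where $P'>0$, the second inequality of \eqref{eq:SMC} reads, in the notation \eqref{eq:abc},
\begin{equation}\label{eq:SMC2}
(K'-b)^2\le4c\Big(\frac K\theta-\frac{K^2}a\Big).
\end{equation}
\end{enumerate}
\end{remark}

As in \cite[Lemma 4.7]{CLSS}, adding a small linear diffusion leaves room for mollification.

\begin{lemma}[Smoothing]\label{le:smoothing}
Assume $\SMC$ and let $J\subset(0,M)$ be a compact interval. There are $\m_j,P_j,K_j\in C^\infty(J)$ satisfying \eqref{eq:SMC} on $J$, with $\m_j$ positive and concave and $P_j'>0$, such that $\m_j\to\m$ uniformly on $J$ and $P_j\to P$ in $W^{1,1}(J)$.
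\end{lemma}

\begin{proof}
The functions $E:=K'-\m'P'$ and $L:=P'/\theta-K/\m\ge0$ are locally integrable, and $E^2\le2|\m''|KL$. Fix $\eta>0$ and $r_1\in J$, and let $h$ be a mollifier supported in $[-\delta,\delta]$. Define on $J$
\begin{gather*}
\tilde\m:=\m*h,\qquad\tilde P(r):=(P*h)(r)+\eta r,\\
\tilde K(r):=K(r_1)+\eta\m(r_1)+\int_{r_1}^r\big(\tilde\m'\tilde P'+E*h\big),\qquad
\tilde L:=\tilde P'/\theta-\tilde K/\tilde\m.
\end{gather*}
As $\delta\downarrow0$, $\tilde\m'\to\m'$ boundedly and almost everywhere, while $\tilde P'\to P'+\eta$ and $E*h\to E$ in $L^1(J)$. Therefore, uniformly on $J$,
\[
\tilde K\to K+\eta\m,\qquad
\tilde L-L*h=\frac\eta\theta+\frac K\m*h-\frac{\tilde K}{\tilde\m}\to\eta\Big(\frac1\theta-1\Big)>0.
\]
For small $\delta$ it follows that $\tilde K(r)\ge\max_{[r-\delta,r+\delta]}K$ and $\tilde L\ge L*h\ge0$ on $J$. By concavity, $|\m''|*h\le|\tilde\m''|$. The Cauchy--Schwarz inequality now gives
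\[
(\tilde K'-\tilde\m'\tilde P')^2=(E*h)^2\le2\,(|\m''|*h)\,\big((KL)*h\big)\le2|\tilde\m''|\tilde K\tilde L.
\]
It remains to take $\eta=1/j$ and $\delta=\delta_j$ small enough.
\end{proof}

\subsection{Main results}
By Remark \ref{rem:elem}, the first two theorems contain \cite[Theorems 4.11 and 4.13]{CLSS} for $d\ge2$.

\begin{theorem}[Contractive gradient flow]\label{th:flow}
Assume $\SMC$. Let $\mu,\sigma\in\MM(\Omega)$ with $\mu\ll\Leb$ and $\W(\mu,\sigma)<+\infty$, and let $t>0$. Then
\begin{align}
\tfrac12\W^2(S_t\mu,\sigma)+t\,\UU(S_t\mu)&\le\tfrac12\W^2(\mu,\sigma)+t\,\UU(\sigma)&&\text{if }\UU(\sigma)<+\infty,\label{eq:EVI}\\
\W(S_t\mu,S_t\sigma)&\le\W(\mu,\sigma)&&\text{if }\sigma\ll\Leb.\label{eq:contr}
\end{align}
In particular, if $\UU(\sigma)<+\infty$, then $S$ is a $\W$-continuous semigroup on
\[
D:=\{\mu\in\MM(\Omega):\ \mu\ll\Leb,\ \W(\mu,\sigma)<+\infty,\ \UU(\mu)<+\infty\},
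\]
and it is the metric contraction gradient flow of $\UU$ in the sense of \cite[Section 4.3]{CLSS}.
\end{theorem}

\begin{theorem}[Convexity]\label{th:conv}
Assume $\SMC$. Any $\mu_0,\mu_1\in\MM(\Omega)$ with finite energy and finite distance are joined by a geodesic such that
\begin{equation}\label{eq:conv}
\UU(\mu_s)\le(1-s)\UU(\mu_0)+s\,\UU(\mu_1)\qquad\forall\,s\in[0,1].
\end{equation}
Moreover, \eqref{eq:conv} holds along every geodesic between them that consists of absolutely continuous measures.
\end{theorem}

For the converse, one domain and one value of the mass are enough. Given $\mass\in(0,M|\Omega|)$, let $\RR$ be the set of densities $\rho\in C^\infty(\overline\Omega;(0,M))$ of mass $\mass$ which are constant near $\partial\Omega$. A \emph{midpoint} of $\mu$ and $\sigma$ is a measure at distance $\frac12\W(\mu,\sigma)$ from both.

\begin{theorem}[Sharpness]\label{th:sharp}
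Let $\m,U\in C^\infty(0,M)$, and fix $\Omega$ and $\mass$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\SMC$ holds.
\item The inequality \eqref{eq:EVI} holds for all $t>0$ and all densities $\mu,\sigma$ of mass $\mass$ with finite energy and finite distance.
\item There is $\Lambda\ge0$ such that $\W(S_t\mu,S_t\sigma)\le e^{\Lambda t}\W(\mu,\sigma)$ for all $\mu,\sigma\in\RR$ and $t>0$.
\item There is $\Lambda\ge0$ such that any $\mu,\sigma\in\RR$ at finite distance have a midpoint $\bar\mu\in\MM(\Omega)$ with
\[
\UU(\bar\mu)\le\tfrac12\UU(\mu)+\tfrac12\UU(\sigma)+\tfrac\Lambda8\W^2(\mu,\sigma).
\]
\end{enumerate}
When they hold, one can take $\Lambda=0$.
\end{theorem}

\begin{corollary}[Power mobilities]\label{cor:power}
Let $M=+\infty$, $\m(r)=r^\alpha$ with $0<\alpha\le1$, and $P'(r)=r^{\gamma-1}$ with $\gamma\in\R$. The properties in Theorem \ref{th:sharp} hold if and only if $\gamma\ge\gamma_*(\alpha,d)$. For $U(r)=r\log r$ they hold if and only if $\alpha\ge d(d-2)/(d^2-2)$.
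\end{corollary}

\begin{corollary}[Saturation]\label{cor:sat}
Let $\m(r)=r(1-r)$ on $(0,1)$ and $2\le d\le10$. Both $U(r)=r\log r$ and $U(r)=(1-r)\log(1-r)$ satisfy $\SMC$, and neither satisfies \eqref{eq:GMC}. In particular, the equation $\partial_t\rho=\frac12\Delta\rho^2$ contracts $\W$.
\end{corollary}

\section{Action inequalities in the smooth case}\label{sec:smooth}

\subsection{Positivity of the Hessian}

\begin{proposition}\label{prop:pos}
Let $\Omega$ be smooth and convex. Let $\m,P,K\in C^\infty(J)$ satisfy \eqref{eq:SMC} and $P'>0$ on an interval $J$. Then $\QQ(\rho,\psi)\ge0$ for all $\rho\in C^\infty(\overline\Omega;J)$ and $\psi\in C^\infty(\overline\Omega)$ with $\nabla\psi\cdot\nn=0$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
On $\partial\Omega$ we have $X\cdot\nn=-\frac12\nabla|\nabla\psi|^2\cdot\nn\ge0$, because this quantity is the second fundamental form evaluated at the tangent vector $\nabla\psi$. Since $K\ge0$, the divergence theorem gives
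\[
\int_\Omega K'(\rho)\nabla\rho\cdot X\dx\ge\int_\Omega K(\rho)\big(|D^2\psi|^2-(\Delta\psi)^2\big)\dx.
\]
Put $\tau:=\Delta\psi$ and $y:=|\nabla\rho||\nabla\psi|$, and evaluate all coefficients at $\rho$. By \eqref{eq:Q2},
\begin{equation}\label{eq:lower}
\QQ(\rho,\psi)\ge\int_\Omega\Big(a\tau^2+K\big(|D^2\psi|^2-\tau^2\big)-(K'-b)\nabla\rho\cdot X+cy^2\Big)\dx.
\end{equation}
At a given point, let $\lambda$ be an eigenvalue of largest modulus of $\tau I-D^2\psi$. Then $|\nabla\rho\cdot X|\le|\lambda|y$. One eigenvalue of $D^2\psi$ equals $\tau-\lambda$, and the other $d-1$ have sum $\lambda$. Hence
\[
|D^2\psi|^2\ge(\tau-\lambda)^2+\frac{\lambda^2}{d-1}=\tau^2-2\tau\lambda+\frac{\lambda^2}\theta.
\]
As $a\tau^2-2K\tau\lambda\ge-K^2\lambda^2/a$, the integrand in \eqref{eq:lower} is at least
\[
\Big(\frac K\theta-\frac{K^2}a\Big)\lambda^2-|K'-b|\,|\lambda|\,y+cy^2.
\]
The coefficients of $\lambda^2$ and $y^2$ are nonnegative, and the discriminant is nonpositive by \eqref{eq:SMC2}.
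\end{proof}

\subsection{The action along the flow}
The computation in the next proof is that of \cite[Lemma 5.1]{CLSS}. We repeat it because the exact coefficient of $\m''$ now matters.

\begin{lemma}\label{le:action}
Assume $\SMC$, let $\Omega$ be smooth and convex, and let $(\rho,\ww)$ be a regular curve with action $\Act$. For every $t\ge0$,
\[
\tfrac12\W^2(S_t\rho_1,\rho_0)+t\,\UU(S_t\rho_1)\le\tfrac12\Act+t\,\UU(\rho_0),\qquad
\W^2(S_t\rho_1,S_t\rho_0)\le\Act.
\]
\end{lemma}

\begin{proof}
Let $J\subset(0,M)$ be a compact interval containing the values of $\rho$. Suppose first that $\m,P,K$ are smooth and $P'>0$ on $J$. Let $\ell(s)=s$ or $\ell(s)\equiv1$, and put $u=u_{s,t}:=S_{\ell(s)t}\rho_s$. This function is smooth, takes values in $J$, and has constant mass. Let $\zeta=\zeta_{s,t}$ be the solution with zero mean of
\[
-\nabla\cdot(\m(u)\nabla\zeta)=\partial_su\ \text{ in }\Omega,\qquad\nabla\zeta\cdot\nn=0\ \text{ on }\partial\Omega,
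\]
and put $A_{s,t}:=\int_\Omega\m(u)|\nabla\zeta|^2\dx$. Differentiation of the elliptic equation in $t$ yields
\[
\tfrac12\partial_tA=\int_\Omega\zeta\,\partial_s\partial_tu\dx-\tfrac12\int_\Omega\m'(u)|\nabla\zeta|^2\partial_tu\dx.
\]
For a fixed $\phi$ with $\nabla\phi\cdot\nn=0$ we have $\int\phi\,\partial_tu=\ell\int P(u)\Delta\phi$. We differentiate this identity in $s$ and then take $\phi=\zeta$. In the second integral we insert $\partial_tu=\ell\Delta P(u)$ and integrate by parts. The result is
\begin{align*}
\tfrac12\partial_tA&=\ell'\!\int_\Omega P(u)\Delta\zeta\dx+\ell\int_\Omega\Big(P'(u)\,\partial_su\,\Delta\zeta+\tfrac12\nabla P(u)\cdot\nabla\big(\m'(u)|\nabla\zeta|^2\big)\Big)\dx\\
&=-\ell'\,\partial_s\UU(u)-\ell\,\QQ(u,\zeta)\le-\ell'\,\partial_s\UU(u),
\end{align*}
by Proposition \ref{prop:pos}. The flux $\m(u)\nabla\zeta$ has the least action among those with the same divergence and zero normal component, so $\int_0^1A_{s,0}\ds\le\Act$. We integrate in $s$ and $t$, and use that $\UU$ decreases along $S$:
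\begin{equation}\label{eq:Aineq}
\begin{aligned}
\tfrac12\int_0^1A_{s,t}\ds+t\,\UU(S_t\rho_1)&\le\tfrac12\Act+t\,\UU(\rho_0)&&\text{if }\ell(s)=s,\\
\int_0^1A_{s,t}\ds&\le\Act&&\text{if }\ell\equiv1.
\end{aligned}
\end{equation}
Since $\W^2(u_{0,t},u_{1,t})\le\int_0^1A_{s,t}\ds$, the lemma follows in this case.

In general, apply \eqref{eq:Aineq} to the data $\m_j,P_j$ of Lemma \ref{le:smoothing}. The corresponding $U_j$ is defined by $U_j''=P_j'/\m_j$, with the same value and derivative as $U$ at one point of $J$. Then $U_j\to U$ and $\m_j/\m\to1$ uniformly on $J$. All the curves involved take values in $J$. Hence replacing $\m_j$ by $\m$ changes their actions by a factor $1+o(1)$, and replacing $U_j$ by $U$ changes their energies by $o(1)$. The two inequalities of the lemma thus hold, up to $o(1)$, with the semigroup of $P_j$ in place of $S$. Extend $P_j$ outside $J$ by setting $P_j'=P'$ there. Lemma \ref{le:stab} and Proposition \ref{prop:W}(c) allow us to let $j\to\infty$.
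\end{proof}

\subsection{Radial functions and the construction of the weight}
In the rest of this section $\m,U\in C^\infty(0,M)$.

\begin{proposition}\label{prop:radial}
Suppose that $\QQ(\rho,\psi)\ge0$ for all $\rho\in C^\infty(\Rd;(0,M))$ and $\psi\in C_c^\infty(\Rd)$, the integral being taken over $\Rd$. Then $\SMC$ holds. If $M=+\infty$, $\m(r)=r^\alpha$ and $P'(r)=r^{\gamma-1}$, it holds with $K$ a constant multiple of $r^{\alpha+\gamma-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one variable.} Let $\varrho\in C^\infty([0,+\infty);(0,M))$ be constant near $0$, and let $w\in C_c^\infty(0,+\infty)$. Put
\[
z:=\frac{|x|^d}d,\qquad\rho(x):=\varrho(z),\qquad\psi(x):=-\int_{|x|}^\infty w(\tau^d/d)\,\tau^{1-d}\,\d\tau.
\]
With $e=x/|x|$ we have
\[
\nabla\psi=w|x|^{1-d}e,\quad\Delta\psi=w',\quad X=(d-1)w^2|x|^{1-2d}e,\quad\nabla\rho=\varrho'|x|^{d-1}e.
\]
Thus \eqref{eq:Q2} becomes $\QQ(\rho,\psi)=|\mathbb S^{d-1}|\,\JJ_0^\infty(\varrho,w)$, where
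\[
\JJ_{z_1}^{z_2}(\varrho,w):=\int_{z_1}^{z_2}\Big(a(\varrho)(w')^2+\theta\,b(\varrho)\varrho'\,\frac{w^2}z+c(\varrho)(\varrho')^2w^2\Big)\,\d z.
\]
By mollification, $\JJ_0^\infty(\varrho,w)\ge0$ for all Lipschitz pairs such that $0<\varrho<M$ and $w$ has compact support in $(0,+\infty)$.

\emph{Step 2: the value function.} Call a pair $(\varrho,w)$ on $[0,Z]$ admissible if it is Lipschitz, $0<\varrho<M$, and $w=0$ near $0$. For $r\in(0,M)$ define
\[
V(r):=\inf\big\{\JJ_0^1(\varrho,w):\ (\varrho,w)\text{ admissible on }[0,1],\ \varrho(1)=r,\ w(1)=1\big\}.
\]
The pair $\varrho\equiv r$, $w(z)=(z-\eta)_+/(1-\eta)$ has cost $a(r)/(1-\eta)$. On the other hand, any competitor can be continued by $\varrho\equiv r$, $w(z)=(1-\eta(z-1))_+$ for $z\ge1$. The added cost is $\eta\,a(r)$, and the total cost is nonnegative by Step 1. Letting $\eta\downarrow0$, we get
\begin{equation}\label{eq:Vbound}
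0\le V\le a.
\end{equation}
For $\kappa\ne0$, a change of variables gives
\[
\JJ_0^Z(\varrho,w)=\frac{\kappa^2}Z\,\JJ_0^1\big(\varrho(Z\,\cdot),w(Z\,\cdot)/\kappa\big).
\]
Every admissible pair on $[0,Z]$ with $w(Z)\ne0$ therefore costs at least $V(\varrho(Z))\,w(Z)^2/Z$. Given $p,\xi\in\R$ and a small $h>0$, continue a competitor for $V(r)$ affinely on $[1,1+h]$, with slopes $p$ and $\xi$. Taking the infimum over the competitors, we obtain
\begin{equation}\label{eq:DP}
V(r+ph)\,\frac{(1+\xi h)^2}{1+h}\le V(r)+\JJ_1^{1+h}\big(r+p(z-1),\,1+\xi(z-1)\big).
\end{equation}

\emph{Step 3: the differential inequality.} For $\xi=0$ and $p=\pm1$, \eqref{eq:Vbound} and \eqref{eq:DP} give $V(r\pm h)\le V(r)+Ch$, locally uniformly in $r$. Hence $V$ is locally Lipschitz. At a point where $V$ is differentiable, the first order terms in $h$ of \eqref{eq:DP} give
\[
(V'-\theta b)\,p-cp^2\le a\xi^2-2V\xi+V\qquad\forall\,p,\xi\in\R.
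\]
If $a>0$, we choose $\xi=V/a$, and since $p$ is arbitrary we find $(V'-\theta b)^2\le4c\,(V-V^2/a)$. This is \eqref{eq:SMC2} for $K:=V/\theta$. If $a=0$, then $P'=b=c=V=0$, and the inequality forces $V'=0$. Together with \eqref{eq:Vbound}, this proves \eqref{eq:SMC} in both cases.

In the power case $\JJ_0^1(\lambda\varrho,w)=\lambda^{\alpha+\gamma-1}\JJ_0^1(\varrho,w)$ for $\lambda>0$, so $V(r)=V(1)\,r^{\alpha+\gamma-1}$.
\end{proof}

\subsection{Approximate geodesics}\label{sub:approx}
Fix $\rho\in\RR$ and $\psi\in C_c^\infty(\Omega)$. The system \eqref{eq:geo} determines recursively a formal power series solution in $s$ with initial value $(\rho,\psi)$. Its coefficients of positive order are smooth and supported in $\supp\psi$. Let $\psi_s$ be the formal potential truncated at degree $3$, let $\jj_s$ be the formal flux $\m(\rho)\nabla\psi$ truncated at degree $2$, and put $\rho_s:=\rho-\int_0^s\nabla\cdot\jj_\tau\,\d\tau$. For small $|s|$ we have $\rho_s\in\RR$ and, uniformly in $x$,
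\begin{equation}\label{eq:appgeo}
\begin{gathered}
\partial_s\rho_s+\nabla\cdot\jj_s=0,\qquad\jj_s=\m(\rho_s)\nabla\psi_s+O(|s|^3),\\
\partial_s\psi_s+\tfrac12\m'(\rho_s)|\nabla\psi_s|^2=O(|s|^3).
\end{gathered}
\end{equation}
Set
\[
A_s:=\int_\Omega\m(\rho_s)|\nabla\psi_s|^2\dx,\qquad I_\eps:=\int_{-\eps}^\eps A_s\ds,\qquad F(s):=\int_\Omega P(\rho_s)\Delta\psi_s\dx.
\]
From \eqref{eq:appgeo} and \eqref{eq:Q} we get
\begin{gather}
\frac{\d}{\d s}\UU(\rho_s)=-F(s)+O(|s|^3),\qquad F'(0)=-\QQ(\rho,\psi),\label{eq:F}\\
\frac1{2\eps}\W^2(\rho_{-\eps},\rho_\eps)\le I_\eps+O(\eps^4),\qquad I_\eps=2\eps A_0+O(\eps^2).\label{eq:upper}
\end{gather}

Now let $(\mu_s,\nnu_s)$, $|s|\le\eps$, be any weakly$^*$ continuous solution of the continuity equation in $\MM(\Omega)$ with mass $\mass$ and finite action. Write $\nnu_s=\vv_s\,\m[\mu_s]$, and define the measures
\[
\omega_s:=\mu_s-\rho_s\Leb|_\Omega,\qquad\beta_s:=\m(\rho_s)\Leb|_\Omega+\m'(\rho_s)\,\omega_s-\m[\mu_s].
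\]
Concavity of $\m$ gives $\beta_s\ge0$; for the singular part one uses $\m'(\rho_s)\ge\m'(\infty)$. The total variations of $\omega_s$, $\beta_s$ and $\m[\mu_s]$ are bounded independently of the curve. We measure the deviation between the two curves by
\[
R_s:=\int|\vv_s-\nabla\psi_s|^2\,\d\m[\mu_s]+\int|\nabla\psi_s|^2\,\d\beta_s\ge0.
\]

\begin{lemma}\label{le:compare}
For small $\eps$, with constants independent of $\eps$ and of $(\mu_s,\nnu_s)$,
\begin{gather}
\int_{-\eps}^\eps\Phi(\mu_s,\nnu_s)\ds=I_\eps+\int_{-\eps}^\eps R_s\ds+2\Big[\int\psi_s\,\d\omega_s\Big]_{s=-\eps}^{s=\eps}+O(\eps^4).\label{eq:calib}
\end{gather}
If $\omega_{-\eps}=0$, then also
\begin{equation}\label{eq:weak}
\Big|\int U'(\rho)\,\d\omega_0\Big|\le C\Big(\eps\int_{-\eps}^\eps R_s\ds\Big)^{1/2}+C\eps^4.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_s(x)$ be smooth. The two continuity equations and the definition of $\beta_s$ give, for almost every $s$,
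\begin{equation}\label{eq:test}
\begin{aligned}
\frac{\d}{\d s}\int\phi_s\,\d\omega_s={}&\int\big(\partial_s\phi_s+\m'(\rho_s)\nabla\psi_s\cdot\nabla\phi_s\big)\,\d\omega_s\\
&+\int\nabla\phi_s\cdot(\vv_s-\nabla\psi_s)\,\d\m[\mu_s]-\int\nabla\phi_s\cdot\nabla\psi_s\,\d\beta_s+O(\eps^3).
\end{aligned}
\end{equation}
Take first $\phi_s=\psi_s$. By \eqref{eq:appgeo}, the first integral on the right equals, up to $O(\eps^3)$,
\[
\tfrac12\int\m'(\rho_s)|\nabla\psi_s|^2\,\d\omega_s=\tfrac12\int|\nabla\psi_s|^2\,\d\big(\m[\mu_s]+\beta_s\big)-\tfrac12A_s.
\]
The right-hand side of \eqref{eq:test} is therefore $\frac12\big(\Phi(\mu_s,\nnu_s)-A_s-R_s\big)+O(\eps^3)$, and integration gives \eqref{eq:calib}.

Next, let $\phi_s$ solve $\partial_s\phi_s+\m'(\rho_s)\nabla\psi_s\cdot\nabla\phi_s=0$ with $\phi_0=U'(\rho)$. The vector field is smooth and compactly supported in $\Omega$, so $\phi$ is smooth and does not depend on $\eps$. The first integral in \eqref{eq:test} now vanishes. By the Cauchy--Schwarz inequality, the other two are bounded by $C\sqrt{R_s}$. Integration over $(-\eps,0)$ gives \eqref{eq:weak}.
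\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{The generation result}
\begin{proof}[Proof of Theorem \ref{th:flow}]
We use the regularization \eqref{eq:reg}, and we denote by $S^n$ the semigroup of $P$ in $\Omega_n$. For any $\mu,\sigma\in\MM(\Omega)$ at finite distance, Lemmas \ref{le:reg} and \ref{le:action} give
\begin{gather}
\tfrac12\W_n^2(S_t^n\mu^n,\sigma^n)+t\,\UU_n(S^n_t\mu^n)\le\tfrac12\W^2(\mu,\sigma)+t\,\UU_n(\sigma^n),\label{eq:EVIn}\\
\W_n(S^n_t\mu^n,S^n_t\sigma^n)\le\W(\mu,\sigma).\label{eq:contrn}
\end{gather}
If $\mu\ll\Leb$, then $S_t^n\mu^n\weakto S_t\mu$ by Lemma \ref{le:stab}, and likewise for $\sigma$. Proposition \ref{prop:W}(c) and Lemma \ref{le:reg} then yield \eqref{eq:EVI} and \eqref{eq:contr}. For $\mu\in D$, apply \eqref{eq:EVI} to the pair $(\mu,\mu)$. It gives $\UU(S_t\mu)\le\UU(\mu)$ and $\W^2(S_t\mu,\mu)\le2t\,\UU(\mu)$. Hence $S$ preserves $D$ and is continuous in $\W$.
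\end{proof}

\subsection{Geodesic convexity}
\begin{proof}[Proof of Theorem \ref{th:conv}]
We argue as in \cite[Theorem 3.2]{DS} and \cite[Section 6.2]{CLSS}. Let $(\mu_s)$ be a geodesic from $\mu_0$ to $\mu_1$. The number
\[
\eta_n:=\W^2(\mu_0,\mu_1)-\W_n^2(\mu_0^n,\mu_1^n)
\]
is nonnegative by Lemma \ref{le:reg}, and it tends to $0$ by Proposition \ref{prop:W}(c). Put $t_n:=\sqrt{\eta_n}+1/n$ and $\tilde\mu^n_s:=S^n_{t_n}\mu_s^n$. Write \eqref{eq:EVIn} for $\mu=\mu_s$ and $\sigma=\mu_0,\mu_1$, and add the two inequalities with weights $1-s$ and $s$. Since $(1-s)x^2+sy^2\ge s(1-s)(x+y)^2$, the triangle inequality gives
\begin{equation}\label{eq:appconv}
\UU_n(\tilde\mu_s^n)\le(1-s)\UU_n(\mu_0^n)+s\,\UU_n(\mu_1^n)+\frac{s(1-s)\eta_n}{2t_n}.
\end{equation}
Along a subsequence, $\tilde\mu_s^n\weakto\tilde\mu_s\in\MM(\Omega)$ for every rational $s$. By \eqref{eq:EVIn}, $\W_n^2(\tilde\mu_i^n,\mu_i^n)\le2t_n\UU_n(\mu_i^n)\to0$, so $\tilde\mu_i=\mu_i$ for $i=0,1$. By \eqref{eq:contrn}, $\W(\tilde\mu_s,\tilde\mu_{s'})\le|s-s'|\,\W(\mu_0,\mu_1)$. Completeness and the triangle inequality show that $\tilde\mu$ extends to a geodesic on $[0,1]$. It satisfies \eqref{eq:conv} by \eqref{eq:appconv} and lower semicontinuity.

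If $\mu_s\ll\Leb$, the same combination of two instances of \eqref{eq:EVI} gives $\UU(S_t\mu_s)\le(1-s)\UU(\mu_0)+s\,\UU(\mu_1)$. Letting $t\downarrow0$ proves \eqref{eq:conv} for the original geodesic.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of Theorem \ref{th:sharp}]
Theorems \ref{th:flow} and \ref{th:conv} show that (i) implies (ii), (iii) and (iv), with $\Lambda=0$. Assume (ii). Adding \eqref{eq:EVI} at time $h$ for the pairs $(\mu,\sigma)$ and $(\sigma,S_h\mu)$ gives
\[
\W^2(S_h\mu,S_h\sigma)\le\W^2(\mu,\sigma)+2h\big(\UU(\sigma)-\UU(S_h\sigma)\big).
\]
Iterating $n$ times with $h=t/n$ and letting $n\to\infty$, we get (iii). It remains to deduce (i) from (iii), and from (iv). We first show that each of them implies
\begin{equation}\label{eq:semi}
\QQ(\rho,\psi)\ge-\Lambda\int_\Omega\m(\rho)|\nabla\psi|^2\dx\qquad\forall\,\rho\in\RR,\ \psi\in C_c^\infty(\Omega).
\end{equation}
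We keep the notation of Section \ref{sub:approx}, in which the right-hand side is $-\Lambda A_0$.

\emph{Step 1: {\rm(iv)} implies \eqref{eq:semi}.} Let $\bar\mu$ be the midpoint of $\rho_{-\eps}$ and $\rho_\eps$ given by (iv). Joining two minimizers, we obtain a curve $(\mu_s,\nnu_s)$ on $[-\eps,\eps]$ with $\mu_{\pm\eps}=\rho_{\pm\eps}$, $\mu_0=\bar\mu$, and action $\W^2(\rho_{-\eps},\rho_\eps)/(2\eps)$. By \eqref{eq:upper} and \eqref{eq:calib}, $\int_{-\eps}^\eps R_s\ds\le C\eps^4$. The convexity of $U$ and \eqref{eq:weak} then give
\[
\UU(\bar\mu)\ge\UU(\rho)+\int U'(\rho)\,\d\omega_0\ge\UU(\rho)-C\eps^{5/2}.
\]
On the other hand, (iv), \eqref{eq:F} and \eqref{eq:upper} give
\[
\UU(\bar\mu)\le\UU(\rho)+\frac{\eps^2}2\big(\QQ(\rho,\psi)+\Lambda A_0\big)+C\eps^3.
\]
We compare the two bounds and let $\eps\downarrow0$.

\emph{Step 2: {\rm(iii)} implies \eqref{eq:semi}.} Take $t=\eps^2$, and let $(\mu_s,\nnu_s)$ be a minimizer on $[-\eps,\eps]$ from $S_t\rho_{-\eps}$ to $S_t\rho_\eps$. Since $P$ is locally Lipschitz, the weak formulation of \eqref{eq:PDE} and Theorem \ref{th:PDE}(b) give
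\[
\int\psi_{\pm\eps}\,\d\omega_{\pm\eps}=\int_0^t\!\!\int_\Omega P(S_\tau\rho_{\pm\eps})\Delta\psi_{\pm\eps}\dx\,\d\tau=tF(\pm\eps)+O(t^2).
\]
By \eqref{eq:calib}, \eqref{eq:F} and $R_s\ge0$,
\[
\frac1{2\eps}\W^2(S_t\rho_{-\eps},S_t\rho_\eps)\ge I_\eps-4\eps^3\QQ(\rho,\psi)-C\eps^4.
\]
By (iii) and \eqref{eq:upper}, the left-hand side is at most $I_\eps+4\eps^3\Lambda A_0+C\eps^4$. Again \eqref{eq:semi} follows as $\eps\downarrow0$.

\emph{Step 3: blow-up.} Let $\hat\rho\in C^\infty(\Rd;(0,M))$ and $\hat\psi\in C_c^\infty(\Rd)$. Choose $x_0\in\Omega$ and a cutoff $\chi\in C_c^\infty(\Rd;[0,1])$ equal to $1$ near $\supp\hat\psi$. For small $h>0$ and $y=(x-x_0)/h$, put
\[
\psi(x):=\hat\psi(y),\qquad\rho(x):=\chi(y)\hat\rho(y)+(1-\chi(y))\kappa_h,
\]
where the constant $\kappa_h$ is such that $\rho$ has mass $\mass$. Since $\kappa_h\to\mass/|\Omega|\in(0,M)$, we have $\rho\in\RR$ for small $h$. Then \eqref{eq:semi} reads
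\[
h^{d-4}\QQ(\hat\rho,\hat\psi)\ge-\Lambda h^{d-2}\int_\Rd\m(\hat\rho)|\nabla\hat\psi|^2\,\d y.
\]
Letting $h\downarrow0$ we find $\QQ(\hat\rho,\hat\psi)\ge0$, and Proposition \ref{prop:radial} gives (i).
\end{proof}

\subsection{The two examples}
\begin{proof}[Proof of Corollary \ref{cor:power}]
Put $q:=\alpha+\gamma-1$. The previous proof shows that $\SMC$ implies the hypothesis of Proposition \ref{prop:radial}. Hence $\SMC$ holds if and only if it holds with $K(r)=\kappa r^q$ for some constant $\kappa$. For this $K$, \eqref{eq:SMC} becomes
\[
0\le\kappa\le1/\theta,\qquad(\kappa q-\alpha)^2\le2\alpha(1-\alpha)\,\kappa\,(1/\theta-\kappa).
\]
Since $\alpha>0$, the value $\kappa=0$ is excluded. We may thus write $1/\kappa=\theta(1+x^2)$ with $x\ge0$, and the condition turns into
\[
\big|q-\theta\alpha(1+x^2)\big|\le x\sqrt{2\alpha(1-\alpha)}.
\]
For each $x$ this describes a closed interval of values of $q$. Its left endpoint is continuous in $x$, tends to $+\infty$ with $x$, and has minimum $\theta\alpha-\frac{1-\alpha}{2\theta}$. A suitable $x$ therefore exists exactly when $q\ge\theta\alpha-\frac{1-\alpha}{2\theta}$, which is \eqref{eq:gamma}. The logarithmic entropy corresponds to $\gamma=\alpha$.
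\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sat}]
For $U(r)=r\log r$ we have $P'=1-r$. The choice $K(r):=r(1-r)^2(1-r/2)$ gives
\[
K'-\m'P'=-2r(1-r)^2,\qquad\frac{P'}\theta-\frac K\m=(1-r)\Big(\frac1{d-1}+\frac r2\Big)\ge0.
\]
Since $|\m''|=2$, \eqref{eq:SMC} reduces to $r(1-r)\le(1-\frac r2)(\frac1{d-1}+\frac r2)$, that is,
\[
3(d-1)r^2-2dr+4\ge0.
\]
This holds if $d^2\le12(d-1)$, hence for $2\le d\le10$. Condition \eqref{eq:GMC} would force $H(0+)=H(1-)=0$, whereas $\int_0^1\m'P'\,\d r=1/6$. The second energy, for which $P(r)=r^2/2$, is obtained by the reflection $r\mapsto1-r$, which preserves both conditions.
\end{proof}

\section*{Final remarks and open problems}
For data that are smooth in $(0,M)$, Theorem \ref{th:sharp} leaves no gap between the necessary and the sufficient condition. It also shows that an internal energy which is not geodesically convex is not semiconvex either. The following questions are not settled here.

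\begin{itemize}
\item[-] Sufficiency holds for every concave $\m$ and every convex $U\in W^{2,1}_{\rm loc}$, but our proof of necessity uses smoothness. It would be interesting to prove the converse when $\m''$ has a singular part, which $\SMC$ ignores.
\item[-] The bound $d\le10$ in Corollary \ref{cor:sat} comes from one explicit weight, and we do not claim that it is optimal. By Theorem \ref{th:sharp}, finding the exact range of dimensions is a question about the scalar inequality \eqref{eq:SMC}.
\item[-] We have considered only bounded Euclidean domains. Unbounded domains, and manifolds with a lower Ricci bound, are natural next cases.
\end{itemize}

\end{document}
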